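\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{\scshape Exterior convexity and classical convexity:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandyopadhyay-Sil \cite{BS} proved that a function $f$ on exterior $k$-forms is ext.\ one convex, ext.\ quasiconvex or ext.\ polyconvex exactly when $f\circ\pi$ is, respectively, rank one convex, quasiconvex or polyconvex. Here $\pi$ is the natural projection from matrices onto forms. We give a short, self-contained proof. The difficult case, polyconvexity, reduces to the observation that the derivatives of a rank one affine minorant of $f\circ\pi$ are alternating forms. The characterization of ext.\ quasiaffine functions follows from the same observation.
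\end{abstract}

\section{Introduction}

Integrals of the form $\int_\Omega f(d\omega)$ come with their own notions of convexity, due to Bandyopadhyay-Dacorogna-Sil \cite{BDS}. Since $d\omega$ is a linear function of $\nabla\omega$, such integrals also belong to the vectorial calculus of variations (cf.\ Dacorogna \cite{D}). Bandyopadhyay-Sil \cite{BS} showed that the two points of view agree. With $\pi$ the linear map sending $\alpha\otimes\beta$ to $\alpha\wedge\beta$, their theorem reads as follows.

\begin{theorem}\label{intro}
Let $2\le k\le n$ and $f:\Lambda^k\to\mathbb{R}$. Then $f$ is ext.\ one convex, ext.\ quasiconvex or ext.\ polyconvex if and only if $f\circ\pi$ is, respectively, rank one convex, quasiconvex or polyconvex.
\end{theorem}

The first two equivalences are almost immediate, and the third occupies most of \cite{BS}. There, the wedge powers of $\pi(X)$ are expanded in minors by induction. The coefficients of a polyaffine function supporting $f\circ\pi$ are then compared through several further inductions on multiindices, with separate arguments for even and odd $k$. We are not aware of a different proof in the literature.

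The aim of this article is to do without these computations. Let $A$ be a polyaffine function lying below $f\circ\pi$. Evaluating its $s$-th derivative on matrices $(v_1\wedge\cdots\wedge v_{k-1})\otimes v_k$ gives a multilinear function of $s$ blocks of $k$ one-forms. The bound $A\le f\circ\pi$ makes it vanish when two entries of one block coincide. Rank one affinity makes it vanish when the last entries of two blocks coincide. It is therefore alternating, and this says that $A(X)$ is a linear combination of the components of the wedge powers of $\pi(X)$. The proof uses no induction and no distinction of parity. It relies only on elementary multilinear algebra, Taylor's formula for polynomials and the existence of supporting affine functions for a finite convex function.

Several ingredients come from earlier work. The plan of studying supporting polyaffine functions, and of testing them along lines on which $\pi$ is constant, is that of \cite{BS}. Extracting alternating forms from the derivatives of a null Lagrangian is a classical device, see Ball \cite{B}, Ball-Currie-Olver \cite{BCO} and Murat \cite{M}. The supremum formula in the last step is standard (cf.\ Proposition 2.14 in \cite{BDS}). The closest relative of our Lemma \ref{key} is the description of ext.\ one affine functions in \cite{BDS}, extended to several forms by Sil \cite{S} and \v{S}ilhav\'y \cite{Si}. We do not use that description, but recover it as a special case. For the corresponding two notions of polyconvexity attached to a general constant rank operator, see Remark 5.7 in Guerra-Rai\c{t}\u{a} \cite{GR}.

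Section 2 contains the definitions, and Section 3 the theorem with two of its consequences. Section 4 records the elementary algebra of $\pi$ and of the minors. The key lemma is proved in Section 5 and the theorem in Section 6. Notations are listed in Section 7.

\section{Preliminaries}

Throughout, $2\le k\le n$, $N=\binom{n}{k-1}$ and $m=[n/k]$.

\subsection{Notions of convexity}

We put
\[
E=\Lambda^k\times\Lambda^{2k}\times\cdots\times\Lambda^{mk},\qquad
W:\Lambda^k\to E,\quad W(\xi)=(\xi,\xi^2,\ldots,\xi^m).
\]

\begin{definition}[cf.\ \cite{BDS}]
A function $f:\Lambda^k\to\mathbb{R}$ is called\smallskip

\textbf{(i)} \emph{ext.\ one convex} if $t\mapsto f(\xi+t\,\alpha\wedge\beta)$ is convex for all $\xi\in\Lambda^k$, $\alpha\in\Lambda^{k-1}$ and $\beta\in\Lambda^1$;\smallskip

\textbf{(ii)} \emph{ext.\ quasiconvex} if it is Borel measurable, locally bounded and
\[
\int_\Omega f(\xi+d\omega)\ge f(\xi)\operatorname{meas}\Omega
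\]
for all bounded open $\Omega\subset\mathbb{R}^n$, $\xi\in\Lambda^k$ and $\omega\in W_0^{1,\infty}(\Omega;\Lambda^{k-1})$;\smallskip

\textbf{(iii)} \emph{ext.\ polyconvex} if $f=F\circ W$ for some convex $F:E\to\mathbb{R}$.\smallskip

\noindent It is \emph{ext.\ one affine} or \emph{ext.\ quasiaffine} if both $f$ and $-f$ satisfy (i) or (ii), respectively. It is \emph{ext.\ polyaffine} if $F$ in (iii) can be taken affine.
\end{definition}

We identify $\Lambda^{k-1}$ with $\mathbb{R}^N$ and $\Lambda^1$ with $\mathbb{R}^n$. For $X\in\mathbb{R}^{N\times n}$, let $T(X)\in\mathbb{R}^\tau$ be the list of all minors of $X$ of order at least one, each taken once.

\begin{definition}[cf.\ \cite{D}]
A function $\phi:\mathbb{R}^{N\times n}\to\mathbb{R}$ is called\smallskip

\textbf{(i)} \emph{rank one convex} (\emph{rank one affine}) if $t\mapsto\phi(X+t\,\alpha\otimes\beta)$ is convex (affine) for all $X\in\mathbb{R}^{N\times n}$, $\alpha\in\mathbb{R}^N$ and $\beta\in\mathbb{R}^n$;\smallskip

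\textbf{(ii)} \emph{quasiconvex} if it is Borel measurable, locally bounded and
\[
\int_\Omega\phi(X+\nabla\omega)\ge\phi(X)\operatorname{meas}\Omega
\]
for all bounded open $\Omega\subset\mathbb{R}^n$, $X\in\mathbb{R}^{N\times n}$ and $\omega\in W_0^{1,\infty}(\Omega;\mathbb{R}^N)$;\smallskip

\textbf{(iii)} \emph{polyconvex} if $\phi=G\circ T$ for some convex $G:\mathbb{R}^\tau\to\mathbb{R}$.
\end{definition}

Allowing $G$ to take the value $+\infty$ gives the same class of real valued functions $\phi$, see Remark \ref{finite}.

\subsection{The projection map}

A matrix $X=(X^I_j)\in\mathbb{R}^{N\times n}$ has rows indexed by $I\in\mathcal{T}^{k-1}$ and columns indexed by $1\le j\le n$. We regard its rows as one-forms, $X^I=\sum_jX^I_j\,e^j$.

\begin{definition}[cf.\ \cite{BS}]
The \emph{projection map} $\pi:\mathbb{R}^{N\times n}\to\Lambda^k$ is given by
\[
\pi(X)=\sum_{I\in\mathcal{T}^{k-1}}\sum_{j=1}^nX^I_j\,e^I\wedge e^j=\sum_{I\in\mathcal{T}^{k-1}}e^I\wedge X^I.
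\]
\end{definition}

This map is linear and onto.

\section{Main theorem and consequences}

\subsection{Main theorem}

Written out, Theorem \ref{intro} consists of three statements.

\begin{theorem}\label{main}
For $2\le k\le n$ and every $f:\Lambda^k\to\mathbb{R}$,\smallskip

\textbf{(i)} $f$ is ext.\ one convex $\Leftrightarrow$ $f\circ\pi$ is rank one convex;\smallskip

\textbf{(ii)} $f$ is ext.\ quasiconvex $\Leftrightarrow$ $f\circ\pi$ is quasiconvex;\smallskip

\textbf{(iii)} $f$ is ext.\ polyconvex $\Leftrightarrow$ $f\circ\pi$ is polyconvex.
\end{theorem}

\subsection{Relations between the exterior notions}

The next two results are from \cite{BDS}. Neither is used in the proof of Theorem \ref{main}.

\begin{theorem}\label{chain}
Every ext.\ polyconvex function is ext.\ quasiconvex, and every ext.\ quasiconvex function is ext.\ one convex.
\end{theorem}

\begin{proof}
For real valued functions of matrices, polyconvexity implies quasiconvexity, which implies rank one convexity (Theorem 5.3 in \cite{D}). Apply this to $f\circ\pi$ and use Theorem \ref{main}.
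\end{proof}

\begin{theorem}
For $f:\Lambda^k\to\mathbb{R}$, being ext.\ polyaffine, ext.\ quasiaffine and ext.\ one affine are equivalent.
\end{theorem}

\begin{proof}
By Theorem \ref{chain}, applied to $\pm f$, each property implies the next. If $f$ is ext.\ one affine, then $A=f\circ\pi$ is rank one affine. In particular, $A$ is affine in each entry of the matrix, so it is a polynomial. Since $\pi$ is onto, Lemma \ref{key} shows that $f$ is ext.\ polyaffine.
\end{proof}

\section{Algebraic properties of the projection}

The definition of $\pi$ gives directly
\begin{equation}\label{basic}
\pi(\alpha\otimes\beta)=\alpha\wedge\beta,\qquad
\pi(\nabla\omega)=\sum_{j=1}^n\frac{\partial\omega}{\partial x_j}\wedge e^j=(-1)^{k-1}d\omega,
\end{equation}
for $\alpha\in\Lambda^{k-1}$, $\beta\in\Lambda^1$ and $\omega\in W^{1,\infty}(\Omega;\Lambda^{k-1})$. We also need three facts about minors. The first two are classical, and the third is all that we retain of the adjugate formula of \cite{BS}.

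\begin{proposition}\label{minors}
\textbf{(i)} Every minor is rank one affine.\smallskip

\textbf{(ii)} Two affine functions on $\mathbb{R}^\tau$ which agree on the image of $T$ are equal.\smallskip

\textbf{(iii)} There is a linear map $P:\mathbb{R}^\tau\to E$ such that $P\circ T=W\circ\pi$.
\end{proposition}

\begin{proof}
The components of $X^{I^1}\wedge\cdots\wedge X^{I^s}$ are, up to sign, the $s\times s$ minors of $X$ on the rows $I^1,\ldots,I^s$. They vanish if a row is repeated.\smallskip

\textbf{(i)} Adding $t\,\alpha\otimes\beta$ to $X$ adds $t\alpha_I\beta$ to the row $X^I$. As $\beta\wedge\beta=0$, the above product is affine in $t$.\smallskip

\textbf{(ii)} Any monomial of a minor determines the rows and columns of that minor. Distinct minors thus have no monomial in common, so the minors and the constant $1$ are linearly independent.\smallskip

\textbf{(iii)} Expanding the power, with signs independent of $X$, we get
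\[
\pi(X)^s=\sum_{I^1,\ldots,I^s}\pm\,e^{I^1}\wedge\cdots\wedge e^{I^s}\wedge X^{I^1}\wedge\cdots\wedge X^{I^s}.
\]
The right hand side is a linear function of the minors of $X$.
\end{proof}

\begin{remark}\label{finite}
If a convex $G:\mathbb{R}^\tau\to\mathbb{R}\cup\{+\infty\}$ is finite on the image of $T$, it is finite everywhere. Otherwise the convex set $\{G<\infty\}$ lies in a half-space, so $\ell\circ T$ is bounded above for some nonconstant affine $\ell$. Being affine in each entry, $\ell\circ T$ is then constant, which contradicts (ii).
\end{remark}

\section{The key lemma}

\begin{lemma}\label{key}
Let $f:\Lambda^k\to\mathbb{R}$ be any function, and let $A$ be a rank one affine polynomial on $\mathbb{R}^{N\times n}$ with $A\le f\circ\pi$. Then $A=\lambda\circ W\circ\pi$ for some affine $\lambda:E\to\mathbb{R}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $\partial_R$ for the derivative in the direction of a matrix $R$. For $\alpha,\alpha'\in\Lambda^{k-1}$ and $\beta\in\Lambda^1$, we have
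\begin{align}
\partial_{\alpha\otimes\beta}A&\equiv0\quad\text{if }\alpha\wedge\beta=0,\label{one}\\
\partial_{\alpha\otimes\beta}\,\partial_{\alpha'\otimes\beta}A&\equiv0.\label{two}
\end{align}
Indeed, if $\alpha\wedge\beta=0$, the affine function $t\mapsto A(X+t\,\alpha\otimes\beta)$ is bounded above on $\mathbb{R}$ by $f(\pi(X))$, and is therefore constant. This is \eqref{one}. The left hand side of \eqref{two} is bilinear and symmetric in $(\alpha,\alpha')$. It vanishes for $\alpha=\alpha'$ because $A$ is rank one affine, so it vanishes identically.\smallskip

\emph{Step 2.} Fix $s\ge1$. To $s$ blocks $(v^i_1,\ldots,v^i_k)$ of one-forms, $1\le i\le s$, associate the matrices
\begin{equation}\label{R}
R_i=(v^i_1\wedge\cdots\wedge v^i_{k-1})\otimes v^i_k,
\end{equation}
so that $\pi(R_i)=v^i_1\wedge\cdots\wedge v^i_k$. Define a $ks$-linear function by
\[
M(v^1_1,\ldots,v^1_k,\ \ldots,\ v^s_1,\ldots,v^s_k)=\partial_{R_1}\cdots\partial_{R_s}A(0).
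\]
We claim that $M$ is alternating. Recall that the derivatives $\partial_{R_i}$ commute.

If two arguments in the $i$-th block coincide, then $\pi(R_i)=0$, and $M$ vanishes by \eqref{one}. Consequently, exchanging two arguments within a block only changes the sign of $M$. If two arguments in different blocks coincide, we may therefore move each to the last place of its block, and then $M$ vanishes by \eqref{two}. The claim follows.\smallskip

\emph{Step 3.} An alternating multilinear function is a linear function of the wedge product of its arguments. Hence there is $c_s\in\Lambda^{ks}$ such that
\[
\partial_{R_1}\cdots\partial_{R_s}A(0)=\langle c_s;\pi(R_1)\wedge\cdots\wedge\pi(R_s)\rangle
\]
for all matrices of the form \eqref{R}. These include the basis matrices $e^I\otimes e^j$, and both sides are linear in each $R_i$. The identity thus holds for arbitrary $R_1,\ldots,R_s$. Take them all equal to $X$. Since $\Lambda^{ks}=\{0\}$ for $s>m$, Taylor's formula gives
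\[
A(X)=A(0)+\sum_{s=1}^{m}\frac1{s!}\,\langle c_s;\pi(X)^s\rangle,
\]
which is the required representation.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i)} By \eqref{basic},
\[
(f\circ\pi)(X+t\,\alpha\otimes\beta)=f(\pi(X)+t\,\alpha\wedge\beta).
\]
As $\pi$ is onto, the two convexity conditions are the same.\smallskip

\textbf{(ii)} The map $\pi$ is linear and has a linear right inverse. So $f$ is Borel measurable and locally bounded exactly when $f\circ\pi$ is. By \eqref{basic},
\[
\int_\Omega(f\circ\pi)(X+\nabla\omega)=\int_\Omega f(\pi(X)+d\widetilde\omega),\qquad\widetilde\omega=(-1)^{k-1}\omega.
\]
As $\pi$ is onto and $\omega\mapsto\widetilde\omega$ is a bijection of $W_0^{1,\infty}(\Omega;\Lambda^{k-1})$, the two families of inequalities are the same.\smallskip

\textbf{(iii)} Let $P$ be as in Proposition \ref{minors}(iii). If $f=F\circ W$ with $F$ convex, then $f\circ\pi=(F\circ P)\circ T$ is polyconvex.

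Conversely, let $f\circ\pi=G\circ T$ with $G:\mathbb{R}^\tau\to\mathbb{R}$ convex. For each matrix $X$, choose an affine function $\ell_X\le G$ which equals $G$ at $T(X)$. The polynomial $\ell_X\circ T$ lies below $f\circ\pi$ and is rank one affine by Proposition \ref{minors}(i). Lemma \ref{key} provides an affine $\lambda_X:E\to\mathbb{R}$ with
\[
\ell_X\circ T=\lambda_X\circ W\circ\pi=\lambda_X\circ P\circ T.
\]
By Proposition \ref{minors}(ii), $\ell_X=\lambda_X\circ P$. Let $Q$ be a linear projection of $E$ onto the range of $P$, and set
\[
F(w)=\sup_{X}\lambda_X(Qw),\qquad w\in E.
\]
This function is convex. It is finite because, writing $Qw=Pz$, we have
\[
F(w)=\sup_X\ell_X(z)\le G(z).
\]
Finally, given $\xi\in\Lambda^k$, choose $Y$ with $\pi(Y)=\xi$. Then $W(\xi)=P(T(Y))$ lies in the range of $P$, and
\[
F(W(\xi))=\sup_X\ell_X(T(Y))=G(T(Y))=f(\xi),
\]
the supremum being attained at $X=Y$. Thus $f$ is ext.\ polyconvex.
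\end{proof}

\section{Notations}

\begin{enumerate}
\item $\Lambda^r=\Lambda^r(\mathbb{R}^n)$ is the space of exterior $r$-forms, equal to $\{0\}$ for $r>n$. The standard basis of $\Lambda^1$ is $e^1,\ldots,e^n$.

\item $\mathcal{T}^r$ is the set of multiindices $I=(i_1,\ldots,i_r)$ with $1\le i_1<\cdots<i_r\le n$. The forms $e^I=e^{i_1}\wedge\cdots\wedge e^{i_r}$ are an orthonormal basis of $\Lambda^r$ for the scalar product $\langle\,\cdot\,;\cdot\,\rangle$.

\item $\xi^s$ is the wedge product of $s$ copies of the form $\xi$, and $[n/k]$ is the integer part of $n/k$.

\item For $\alpha=\sum_I\alpha_Ie^I\in\Lambda^{k-1}$ and $\beta=\sum_j\beta_je^j\in\Lambda^1$, the matrix $\alpha\otimes\beta$ has entries $\alpha_I\beta_j$.

\item For a differential $(k-1)$-form $\omega=\sum_I\omega_Ie^I$, the matrix $\nabla\omega$ has entries $\partial\omega_I/\partial x_j$, and $d\omega=\sum_je^j\wedge\partial\omega/\partial x_j$.
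\end{enumerate}

\end{document}
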